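\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathrm X}
\newcommand{\I}{\mathsf I}
\newcommand{\Lag}{\mathsf L}
\newcommand{\sd}{\mathsf s_d}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \emph{#1}\par\smallskip}

\title[Interpolation, duality and rigidity]{Gagliardo-Nirenberg-Sobolev inequalities in any dimension:\\ duality and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10 (primary); 46E35; 49N15; 49Q22 (secondary)}

\begin{document}

\begin{abstract}
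Dolbeault, Esteban, Laptev and Loss used mass transportation to find dual problems for two families of Gagliardo-Nirenberg-Sobolev inequalities on the line. We extend their duality theorem to every dimension and to all subcritical exponents of both families, although the optimal functions are in general no longer explicit. The dual problem is a concave maximization problem for two functions of one variable: the quantile function of the target measure, and a corrector which compensates for the anisotropy of the transport.

More generally, for the inequality which controls $\nrm fp$ by $\nrm{\nabla f}r$ and $\nrm fq$ on $\R^d$, this dual problem gives the best constant if and only if $d=1$ or $q\le1+p\,(r-1)/r$. The borderline case is the one of Del~Pino and Dolbeault. The method also applies to inequalities with any number of Lebesgue norms, and shows that every ground state is an optimal function. A variational proof of Kwong's uniqueness theorem is a by-product.
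\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A test function bounds the best constant of a functional inequality from one side only. A \emph{dual variational problem} provides bounds from the other side, and certifies that a given function is optimal. We look for such a problem in the case of the Gagliardo-Nirenberg-Sobolev inequalities
\begin{equation}\label{GN}
\nrm fp\le\mathsf C_{\rm GN}\,\nrm{\nabla f}r^\theta\,\nrm fq^{1-\theta}\,,\qquad\frac1p=\theta\Big(\frac1r-\frac1d\Big)+\frac{1-\theta}q\,,
\end{equation}
on $\R^d$. Here $d\ge1$, $1<r<\infty$ and $0<q<p<r^*$, with $r^*=d\,r/(d-r)$ if $r<d$ and $r^*=\infty$ otherwise. Throughout the paper we use the notation
\[
r':=\frac r{r-1}\,,\quad\kappa:=1+\frac p{r'}\,,\quad\sigma:=d+p-\frac{d\,p}r\,,\quad\nu:=1-\frac1d\,,\quad\sd:=d\,|B_1|^{1/d}\,,
\]
where $B_\rho$ is the centred ball of radius $\rho$. The condition $p<r^*$ means that $\sigma>0$.

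Mass transportation is known to give an exact dual of \eqref{GN} in two situations.

(a) \emph{The optimal functions are Barenblatt profiles.} This happens if $q=\kappa$ or $p=1+q/r'$, according to M.~Del~Pino and J.~Dolbeault \cite{DD1,DD2}. The duality is due to D.~Cordero-Erausquin, B.~Nazaret and C.~Villani \cite{CNV}; also see \cite{AGK}. It has since been adapted to half-spaces, cones and weights \cite{Nguyen,BCFGG,BDK,PS}, and the sharp results again concern profiles of Barenblatt type.

(b) \emph{The dimension is $d=1$.} The best constants go back to B.~Sz.-Nagy \cite{Nagy}, and a link with transport was studied by M.~Agueh \cite{Agueh}. J.~Dolbeault, M.J.~Esteban, A.~Laptev and M.~Loss proved a duality theorem \cite[Theorem~1.1]{DELL} for the two families
\begin{equation}\label{Families}
r=2\,,\quad q=2<p\qquad\mbox{and}\qquad r=2\,,\quad1<q<p=2\,.
\end{equation}
They point out that their computation does not carry over to $d\ge2$.

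In both situations the Hessian of the transport potential between the optimal functions is a multiple of the identity, so that nothing is lost when its trace is compared with its determinant. This fails in general, in particular for the usual inequalities \eqref{Families} with $d\ge2$. We are not aware of any exact transport duality in that case. Our purpose is to provide one, and to determine its precise range of validity.

\medskip It is convenient to write the problem in additive form. With $\Phi(u)=u^q/q$ and $M>0$, let
\[
\E[f]:=\int_{\R^d}\Big(\frac1r\,|\nabla f|^r+\Phi(|f|)\Big)\,dx\,,\qquad\I(M):=\inf\Big\{\E[f]\,:\,f\in\X\,,\ \int_{\R^d}|f|^p\,dx=M\Big\}\,,
\]
where $\X$ is the set of the real functions $f\in\mathrm W^{1,r}_{\rm loc}(\R^d)$ such that $\E[f]<\infty$. An optimization over the dilations $\tau^{d/p}f(\tau\,x)$ shows that
\begin{equation}\label{Constant}
\mathsf C_{\rm GN}=\theta^{-\frac\theta r}\,(1-\theta)^{-\frac{1-\theta}q}\,\Big(\frac\gamma{\I(1)}\Big)^\gamma\quad\mbox{with}\quad\gamma=\frac\theta r+\frac{1-\theta}q\,.
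\end{equation}

The dual unknowns are two functions of a mass variable $m\in(0,M)$. Let $\A$ be the convex set of the pairs $(y,K)$ of functions of class $C^1(0,M)$ such that
\[
y\ge0\,,\quad y'\ge0\,,\quad y\in\mathrm L^{r'}(0,M)\,,\quad0\le K(m)\le C\,\big(m\,(M-m)\big)^\delta\quad\mbox{for some }C,\,\delta>0\,.
\]
For two positive numbers $u$ and $V$, we define
\begin{equation}\label{Lagrangian}
\Lag(m;u,V):=\frac{\sd}\kappa\,\Big(y'\,V^\nu\,u^\kappa+\nu\,y\,V^{\nu-1}\,u^{\kappa-p}\Big)+\frac{\Phi(u)}{u^p}+\frac K{V\,u^p}+K'\,\log V-\frac{y^{r'}}{r'}\,,
\end{equation}
where $y$, $K$ and their derivatives are evaluated at $m$. The \emph{dual functional} is
\[
\D[y,K]:=\liminf_{\varepsilon\to0_+}\int_\varepsilon^{M-\varepsilon}\inf_{u,V>0}\Lag(m;u,V)\;dm\,.
\]
The integrand is upper semicontinuous, so that the integrals make sense in $[-\infty,\infty)$. The inner minimization is an elementary problem, convex in $(\log u,\log V)\in\R^2$, and $\D$ is concave on $\A$.

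\begin{thm}\label{Thm:duality}
Let $d\ge1$, $1<r<\infty$, $0<q<p<r^*$, $\Phi(u)=u^q/q$ and $M>0$.
\begin{enumerate}
\item[(i)] If $d=1$ or $q\le\kappa$, then
\begin{equation}\label{Duality}
\sup_{(y,K)\in\A}\D[y,K]=\I(M)\,.
\end{equation}
The supremum is achieved by a unique pair $(y,K)$, and $K\equiv0$ if and only if $d=1$ or $q=\kappa$.
\item[(ii)] If $d\ge2$ and $q>\kappa$, then the supremum is strictly less than $\I(M)$.
\end{enumerate}
\end{thm}

The condition $q\le\kappa$ holds for both families \eqref{Families}, which are therefore covered in every dimension. It also holds whenever $q\le r$, for instance for Nash's inequality. On the line there is no restriction. By \eqref{Constant}, any pair in $\A$ for which $\D$ is positive yields an upper bound on $\mathsf C_{\rm GN}$.

The function $y$ is the radial quantile function of the target density $G$ of the transport. If $K=0$, then $\D$ is a combination of the integral of a power of $G$ and of a moment of $G$. In this way Theorem~\ref{Thm:duality} gives back the duality of \cite{DELL} if $d=1$, and the one of \cite{CNV} for the Euclidean norm if $q=\kappa$: see Section~\ref{Sec:K=0}. The \emph{corrector} $K$ is the new ingredient.

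\medskip The proof applies to inequalities with more than two Lebesgue norms. From now on, unless a single power is specified, we take $0<p<r^*$ and
\begin{equation}\label{Phi}
\Phi(u)=\sum_{j=1}^n\frac{c_j}{q_j}\,u^{q_j}\,,\qquad c_j>0\,,\quad0<q_1<\dots<q_n\,,\quad q_1<p\,,
\end{equation}
with the same definitions of $\E$, $\X$, $\I$ and $\D$. The relevant assumption is
\begin{equation}\label{H}
d=1\qquad\mbox{or}\qquad(p-q_j)\,(\kappa-q_j)\ge0\quad\forall\,j=1,\dots,n\,.\tag{H}
\end{equation}
A \emph{ground state} is a non-negative, radial, non-increasing function $g\in\X\cap C^1(\R^d)$, $g\not\equiv0$, such that
\begin{equation}\label{EL}
-\,\nabla\cdot\big(|\nabla g|^{r-2}\,\nabla g\big)+\Phi'(g)=\lambda\,g^{p-1}\quad\mbox{in}\quad\{g>0\}
\end{equation}
for some $\lambda\in\R$. No minimality is required in this definition.

\begin{thm}\label{Thm:rigidity}
Assume \eqref{Phi} and \eqref{H}. Then \eqref{Duality} holds for any $M>0$, with a unique maximizer. Any ground state $g$ satisfies $\E[g]=\I(\nrm gp^p)$, and
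\begin{equation}\label{MultiGN}
\frac{\nrm fp}{\nrm gp}\le\left(\frac{\nrm{\nabla f}r}{\nrm{\nabla g}r}\right)^{\theta_0}\prod_{j=1}^n\left(\frac{\nrm f{q_j}}{\nrm g{q_j}}\right)^{\theta_j}\quad\forall\,f\in\X\,,\qquad\theta_0:=\frac{\nrm{\nabla g}r^r}{\lambda\,\nrm gp^p}\,,\quad\theta_j:=\frac{c_j\,\nrm g{q_j}^{q_j}}{\lambda\,\nrm gp^p}\,.
\end{equation}
Equality holds if and only if $f(x)=\mu\,g\big(\tau\,(x-x_0)\big)$ for some $(\mu,\tau,x_0)\in\R\times(0,\infty)\times\R^d$.
\end{thm}

If $n=1$, this implies the uniqueness of the ground state. Such results are classical and were obtained by comparing solutions of the radial equation: see M.K.~Kwong \cite{Kwong} for $r=q=2$, and \cite{PucciSerrin,SerrinTang} for quasilinear equations. On this point only the proof is new. If $d=3$ and $(r,p,q_1,q_2)=(2,4,2,6)$, then \eqref{MultiGN} is the Gagliardo-Nirenberg-H\"older inequality of \cite{KOPV}, where optimal functions are shown to be ground states. The converse is addressed, for this particular nonlinearity, in \cite{ZWZ}.

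Several of our tools have a history. The cumulative mass was used as a variable on the line by R.~Benguria and M.~Loss \cite{BL}, and recently in \cite{RS}. Radial transport and convexity are used in \cite{CCH} to prove that stationary states of aggregation-diffusion equations are minimizers. Adding an exact derivative to a Lagrangian is the classical method of calibrations. Finally, the optimal corrector turns out to be a Pohozaev function of the same type as those of \cite{KwongLi,SW}.

The inequality $\D\le\I(M)$ is proved in Section~\ref{Sec:Duality}. In Section~\ref{Sec:Optimality} we build an optimal pair out of an arbitrary ground state. Section~\ref{Sec:Rigidity} completes the proof of Theorem~\ref{Thm:rigidity}, and Section~\ref{Sec:Gap} deals with Theorem~\ref{Thm:duality}~(ii). Identities for radial solutions are collected in Appendix~\ref{Sec:AppendixA}, and the standard existence and regularity arguments in Appendix~\ref{Sec:AppendixB}.

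\section{Mass transportation with a corrector}\label{Sec:Duality}

\subsection{The inequality between the two problems}

Assumption \eqref{H} is not needed in this section. Let $f\in\X$ be non-negative, radial and non-increasing, with $\nrm fp^p=M$. For $m\in(0,M)$, let $V_f(m)$ be the volume of the centred ball on which $f^p$ has integral $m$, and let $u_f(m)$ be the value of $f$ on the boundary of this ball. Then $u_f$ is positive, non-increasing and locally absolutely continuous, $u_f(M_-)=0$, $V_f(0_+)=0$ and
\begin{equation}\label{Constraint}
V_f'=u_f^{-p}\,.
\end{equation}
A ball of volume $V$ has perimeter $\sd\,V^\nu$. Hence the function $|\nabla f|\,f^{-p/r}$, written in the variable $m$, is
\[
w_f:=-\,\sd\,V_f^\nu\,u_f^{\kappa-1}\,u_f'\,,\quad\mbox{and}\quad\E[f]=\int_0^M\Big(\frac{w_f^r}r+\frac{\Phi(u_f)}{u_f^p}\Big)\,dm\,.
\]
For any non-negative $y\in\mathrm L^{r'}(0,M)$, Young's inequality gives
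\begin{equation}\label{Young}
\T[f,y]:=\int_0^M\Big(y\,w_f-\frac{y^{r'}}{r'}+\frac{\Phi(u_f)}{u_f^p}\Big)\,dm\le\E[f]\,,
\end{equation}
with equality if and only if $y=w_f^{r-1}$ almost everywhere. This is the radial form of the estimate of the gradient term in \cite{CNV,DELL}, for the map which sends the sphere enclosing the mass $m$ to the sphere of radius $y(m)$.

\begin{lem}\label{Lem:weak}
For any $f$ as above and any $(y,K)\in\A$, we have $\D[y,K]\le\T[f,y]$. As a consequence, $\D\le\I(M)$ on $\A$.
\end{lem}

\begin{proof}
Let $S_f:=\frac{\sd}\kappa\,y\,V_f^\nu\,u_f^\kappa$. By \eqref{Constraint} we have, almost everywhere,
\begin{equation}\label{Exact}
\frac{\sd}\kappa\,\Big(y'\,V_f^\nu\,u_f^\kappa+\nu\,y\,V_f^{\nu-1}\,u_f^{\kappa-p}\Big)=y\,w_f+S_f'\,,\qquad\frac K{V_f\,u_f^p}+K'\,\log V_f=(K\,\log V_f)'\,,
\end{equation}
so that
\begin{equation}\label{Calibration}
\Lag(m;u_f,V_f)=y\,w_f-\frac{y^{r'}}{r'}+\frac{\Phi(u_f)}{u_f^p}+\big(S_f+K\,\log V_f\big)'\,.
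\end{equation}
It remains to control the boundary terms. Since $y\,V_f^\nu$ is non-decreasing and $u_f(M_-)=0$,
\[
0\le S_f(m)\le\int_m^My\,w_f\,dm\,,
\]
and the right-hand side tends to $0$ as $m\to M$. Next, take $\bar p\in(p,r^*)$, so that $f\in\mathrm L^{\bar p}(\R^d)$. H\"older's inequality and the bound $V_f\,u_f^{q_1}\le\nrm f{q_1}^{q_1}$ give
\[
m\le\nrm f{\bar p}^p\,V_f^{1-p/\bar p}\quad\mbox{and}\quad M-m\le u_f^{p-q_1}\,\nrm f{q_1}^{q_1}\le\nrm f{q_1}^p\,V_f^{1-p/q_1}\,.
\]
Thus $|\log V_f|\le C\,(1+|\log m|+|\log(M-m)|)$, and $K\log V_f$ tends to $0$ at both ends of $(0,M)$. An integration of \eqref{Calibration} now shows that
\begin{equation}\label{Chain}
\D[y,K]\le\limsup_{\varepsilon\to0_+}\int_\varepsilon^{M-\varepsilon}\Lag(m;u_f,V_f)\,dm\le\T[f,y]\,.
\end{equation}
The last assertion follows from \eqref{Young} and from the P\'olya-Szeg\H o inequality $\nrm{\nabla f^*}r\le\nrm{\nabla f}r$, where $f^*$ is the symmetric decreasing rearrangement of $|f|$.
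\end{proof}

\subsection{The dual problem without corrector}\label{Sec:K=0}

Let us make the link with earlier results. Take $\Phi(u)=u^q/q$, $M=1$ and $K=0$. If $y(0_+)=0$ and $y'>0$, a radial probability density $G$ is defined by $\int_{|z|<y(m)}G\,dz=m$, that is, $d\,|B_1|\,y^{d-1}\,y'\,G(y)=1$. By the arithmetic-geometric inequality,
\[
\inf_{V>0}\,\frac{\sd}\kappa\,\Big(y'\,V^\nu\,u^\kappa+\nu\,y\,V^{\nu-1}\,u^{\kappa-p}\Big)=\frac d\kappa\,G^{-1/d}\,u^{\sigma/d}\,.
\]
After a minimization in $u$ we obtain, with $t:=\frac{d\,(p-q)}{d\,(p-q)+\sigma}$,
\[
\D[y,0]=\Big(\frac d{\kappa\,t}\Big)^t\,\Big(\frac1{q\,(1-t)}\Big)^{1-t}\int_{\R^d}G^{1-t/d}\,dz-\frac1{r'}\int_{\R^d}G\,|z|^{r'}\,dz\,.
\]
In Lemma~\ref{Lem:weak}, let us estimate $\int_0^1y\,w_f\,dm$ by H\"older's inequality and optimize over the dilations of $f$. We find that
\begin{equation}\label{Old}
\frac{\int_{\R^d}G^{1-t/d}\,dz}{\big(\int_{\R^d}G\,|z|^{r'}\,dz\big)^{t/r'}}\le\Big(\frac\kappa d\Big)^t\,\nrm{\nabla f}r^t\,\nrm fq^{q\,(1-t)}\quad\mbox{if}\quad\nrm fp=1\,.
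\end{equation}
Equality is achieved when the optimal corrector vanishes, that is, if $d=1$ or $q=\kappa$. For $d=1$ and the two families \eqref{Families}, the pair $(\kappa,t)$ is equal to $\big(\frac{p+2}2,\frac{2\,(p-2)}{3\,p-2}\big)$ and to $\big(2,\frac{2-q}{4-q}\big)$ respectively, and \eqref{Old} has the exponents and the constants of \cite[Theorem~1.1]{DELL}.

\section{Optimality in the dual problem}\label{Sec:Optimality}

Let $g$ be a ground state, considered as a function of $\rho=|x|$. Let $M=\nrm gp^p$ and $\{g>0\}=B_R$, with $0<R\le\infty$. With
\[
N:=|g'|^{r-1}\,,\quad\Psi(u):=\frac\lambda p\,u^p-\Phi(u)\quad\mbox{and}\quad\psi:=\Psi'\,,
\]
Equation \eqref{EL} becomes
\begin{equation}\label{ODE}
\big(\rho^{d-1}\,N\big)'=\rho^{d-1}\,\psi(g)\quad\mbox{on}\quad(0,R)\,.
\end{equation}
In particular $N$ is of class $C^1$ on $(0,R)$. We set $\alpha:=(d-1)/\kappa$ and
\[
H:=\frac{|g'|^r}{r'}+\Psi(g)\,,\quad J:=H-\alpha\,\frac{g\,N}\rho\,,\quad\eta:=\frac N{\rho\,g^{\kappa-1}}\,,\quad\beta:=\sum_{j=1}^nc_j\,(p-q_j)\,g^{q_j-\kappa}\,.
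\]
Our candidate for the dual problem is the pair of $C^1$ functions
\begin{equation}\label{Pair}
y_g(m):=\rho\,\eta(\rho)\,,\quad K_g(m):=|B_\rho|\,J(\rho)\,,\quad\mbox{where}\quad m=\int_{B_\rho}g^p\,dx\,.
\end{equation}
Notice that $y_g=w_g^{r-1}$. Primes on $g$, $N$, $H$, $J$, $\eta$ refer to $\rho$, and primes on $y_g$, $K_g$ refer to $m$.

\subsection{A monotonicity property of ground states}

We start with the behaviour near $\rho=R$.

\begin{lem}\label{Lem:edge}
We have $H\ge0$. For $\rho$ close to $R$,
\[
\rho^d\,H+\rho^{d-1}\,g\,N\le C\,g\quad\mbox{and}\quad g^{p+1}\le C\,(M-m)\,.
\]
Moreover, $\nrm{\nabla g}r^r+\sum_jc_j\,\nrm g{q_j}^{q_j}=\lambda\,M$. In particular $\lambda>0$ and $\sum_{j=0}^n\theta_j=1$.
\end{lem}

\begin{proof}
Since $q_1<p$ and $g(R_-)=0$, we have $\psi(g)<0$ near $R$. There $\rho^{d-1}N$ and $|g'|$ are decreasing, hence bounded. We also have $g'(R_-)=0$: this follows from the $C^1$ regularity if $R<\infty$, and from the integrability of $g'$ otherwise. Thus $H(R_-)=0$, and \eqref{A1} gives
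\[
H(\rho)=(d-1)\int_\rho^R|g'|^r\,\frac{ds}s\,,\qquad\rho^{d-1}\,g\,N=\int_\rho^R\big(|g'|^r-g\,\psi(g)\big)\,s^{d-1}\,ds\,.
\]
Hence $H\ge0$, and $\rho^d\,H\le(d-1)\,\rho^{d-1}\,g\,N\le C\,g$ near $R$. The limit $\rho\to0$ in the second formula gives the identity for $\lambda\,M$. Finally, since $g'$ is bounded, we have $g(\rho)^{p+1}=(p+1)\int_\rho^Rg^p\,|g'|\,ds\le C\,(M-m)$ near $R$.
\end{proof}

The function $\eta$ is constant for the Barenblatt profiles of the case $q=\kappa$. The next lemma explains why this case is the threshold.

\begin{lem}\label{Lem:sign}
If $\beta$ is non-decreasing on $(0,R)$, then $\eta'\ge0$ and $J\ge0$. If $\beta$ is non-increasing, then $\eta'\le0$ and $J\le0$. If $d\ge2$ and $\Phi(u)=u^q/q$ with $q\neq\kappa$, then $J\not\equiv0$.
\end{lem}

\begin{proof}
Let $U:=\rho^{d+1}\,g^\kappa\,\eta'$. As $g$ is monotone and $g^{q_j}$ is integrable, $\rho^d\,g^{q_j}\to0$ as $\rho\to R$. By \eqref{A2} and Lemma~\ref{Lem:edge}, $U$ tends to $0$ at both ends of $(0,R)$. By \eqref{A3},
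\[
U'=\rho^d\,g^{\kappa-1}\,|g'|\,(\sigma\,\eta-\beta)\,.
\]
Assume that $\beta$ is non-decreasing and that $(\rho_1,\rho_2)$ is a connected component of $\{U<0\}$. Then $U$ tends to $0$ at $\rho_1$ and $\rho_2$, and $\sigma\,\eta-\beta$ is decreasing in between. There is a point $\rho_3\in(\rho_1,\rho_2)$ where $U'<0$. On $(\rho_3,\rho_2)$ we then have $\sigma\,\eta-\beta<0$, so that $U\le U(\rho_3)<0$, a contradiction. Hence $U\ge0$. If $\beta$ is non-increasing, the same argument applied to $\{U>0\}$ shows that $U\le0$. Since $J(R_-)=0$, \eqref{A4} gives
\[
J(\rho)=\alpha\int_\rho^Rg^\kappa\,\eta'\,ds\,,
\]
which determines the sign of $J$.

If $d\ge2$ and $J\equiv0$, then $\eta$ is constant and $U\equiv0$. Thus $\beta=\sigma\,\eta$ is constant on the non-empty open set $\{g'\neq0\}$. For a single power, this means that $q=\kappa$.
\end{proof}

\subsection{The optimal pair}

The following computation holds for all exponents.

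\begin{lem}\label{Lem:critical}
Let $\Lag$ be defined by \eqref{Lagrangian} with $(y,K)=(y_g,K_g)$. For any $m\in(0,M)$, the point $(u_g(m),V_g(m))$ is a critical point of $\Lag(m;\cdot,\cdot)$.
\end{lem}

\begin{proof}
At this point $u=g$, $V=|B_\rho|$, $\sd\,V^{\nu-1}=d/\rho$ and $dm/d\rho=\sd\,V^\nu\,g^p$. Using \eqref{A0}, we get
\begin{align*}
\mathsf a&:=g^p\,\frac{\sd}\kappa\,y_g'\,V^\nu\,u^\kappa=\frac{g^\kappa}\kappa\,(\rho\,\eta)'=\frac1\kappa\,\Big(g\,\psi(g)+(\kappa-1)\,|g'|^r-(d-1)\,\frac{g\,N}\rho\Big)\,,\\
\mathsf b&:=g^p\,\frac{\sd}\kappa\,\nu\,y_g\,V^{\nu-1}\,u^{\kappa-p}=\alpha\,g^\kappa\,\eta=\alpha\,\frac{g\,N}\rho\,,
\end{align*}
together with $K_g/V=J$ and $g^p\,K_g'=J+\rho\,J'/d$. Since $g\,\psi(g)+g\,\Phi'(g)=\lambda\,g^p$ and $\kappa-1=p/r'$,
\[
g^p\,u\,\partial_u\Lag=\kappa\,\mathsf a+(\kappa-p)\,\mathsf b+g\,\Phi'(g)-p\,\Phi(g)-p\,J=p\,(H-\mathsf b-J)=0\,.
\]
Since $\nu/\kappa=\alpha/d$, we deduce from \eqref{A4} that
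\[
g^p\,V\,\partial_V\Lag=\nu\,\mathsf a-\frac{\mathsf b}d-J+g^p\,K_g'=\frac\rho d\,\big(\alpha\,g^\kappa\,\eta'+J'\big)=0\,.\qedhere
\]
\end{proof}

\begin{prop}\label{Prop:strong}
Under Assumption \eqref{H}, we have $(y_g,K_g)\in\A$ and $\D[y_g,K_g]=\E[g]=\I(M)$. No other pair of $\A$ achieves this value.
\end{prop}

\begin{proof}
The proof is divided into three steps.

\step{The pair belongs to $\A$.}
If $d\ge2$, then \eqref{H} implies that each term of $\beta$ is non-decreasing in $\rho$. By Lemma~\ref{Lem:sign}, $y_g'\ge0$ and $K_g\ge0$. Moreover, $K_g\le|B_\rho|\,H$. This is at most $C\,m$ near $m=0$, and at most $C\,(M-m)^{1/(p+1)}$ near $m=M$ by Lemma~\ref{Lem:edge}.

If $d=1$, then $H\equiv0$, so that $K_g\equiv0$ and
\[
\frac{y_g^{r'}}{r'}=\frac{\Phi(g)}{g^p}-\frac\lambda p\,.
\]
The right-hand side is a convex function of $\log g$, which is non-negative on $(-\infty,\log g(0)]$ and vanishes at $\log g(0)$. It is therefore non-increasing in $g$, and again $y_g'\ge0$.

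In both cases $\int_0^My_g^{r'}\,dm=\nrm{\nabla g}r^r<\infty$.

\step{The two problems have the same value.}
Since $y_g$, $y_g'$ and $K_g$ are non-negative, $\Lag(m;\cdot,\cdot)$ is a convex function of $(\log u,\log V)$: it is the sum of an affine function and of exponentials of linear forms with non-negative coefficients. By Lemma~\ref{Lem:critical}, its infimum is achieved at $(u_g,V_g)$. We have $S_g(0_+)=0$ because $g$ is bounded and $g'(0)=0$, so that all boundary terms vanish when \eqref{Calibration} is integrated. As there is equality in \eqref{Young},
\[
\D[y_g,K_g]=\T[g,y_g]=\E[g]\ge\I(M)\,.
\]
Lemma~\ref{Lem:weak} provides the reverse inequality.

\step{The maximizer is unique.}
If $\D[y,K]=\I(M)$, then \eqref{Young} and \eqref{Chain} are equalities for $f=g$. Hence $y=y_g$, and $(u_g,V_g)$ minimizes the function $\Lag(m;\cdot,\cdot)$ associated with $(y_g,K)$ for almost every $m$. The condition $\partial_u\Lag=0$ determines $K(m)$, so that $K=K_g$.
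\end{proof}

By Proposition~\ref{Prop:existence}, there is a ground state of mass $M$ for any $M>0$. This proves \eqref{Duality} and the uniqueness of the maximizer under Assumption \eqref{H}. For a single power and $d\ge2$, Lemma~\ref{Lem:sign} shows that $K_g\equiv0$ if $q=\kappa$, as $\beta$ is then constant, and that $K_g\not\equiv0$ otherwise. The proof of Theorem~\ref{Thm:duality}~(i) is complete.

\section{Rigidity of ground states}\label{Sec:Rigidity}

Each monomial in $\Lag$ is log-convex, and not only convex. This is what turns the minimality of $g$ into the multiplicative inequality \eqref{MultiGN}.

\begin{proof}[End of the proof of Theorem~\ref{Thm:rigidity}]
By rearrangement and homogeneity, it is enough to prove \eqref{MultiGN} for $f$ as in Section~\ref{Sec:Duality}, with $\nrm fp=\nrm gp$. With $(y,K)=(y_g,K_g)$, let
\[
P_0:=\frac{\sd}\kappa\,\Big(y'\,V^\nu\,u^\kappa+\nu\,y\,V^{\nu-1}\,u^{\kappa-p}\Big)\,,\quad P_j:=\frac{c_j}{q_j}\,u^{q_j-p}\,,\quad Z:=\frac K{V\,u^p}+K'\,\log V\,.
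\]
We write $P_j[f]$ and $Z[f]$ for their values at $(u_f,V_f)$. Let $\mathrm D$ be the gradient with respect to $(\log u,\log V)$, and $\xi:=\big(\log(u_f/u_g),\log(V_f/V_g)\big)$. For any positive constants $t_0,\dots,t_n$, the inequality $e^s\ge1+s$, applied to each monomial, gives
\[
t_j\,P_j[f]\ge(1+\log t_j)\,P_j[g]+\mathrm DP_j[g]\cdot\xi\quad\mbox{and}\quad Z[f]\ge Z[g]+\mathrm DZ[g]\cdot\xi\,.
\]
By Lemma~\ref{Lem:critical} the gradients add up to zero, so that
\begin{equation}\label{Tangent}
\sum_{j=0}^nt_j\,P_j[f]+Z[f]\ge\sum_{j=0}^n(1+\log t_j)\,P_j[g]+Z[g]\,.
\end{equation}
According to \eqref{Exact} and to the proof of Lemma~\ref{Lem:weak}, the improper integrals of $Z[f]$ and $Z[g]$ on $(0,M)$ vanish, and
\[
\int_0^MP_0[f]\,dm\le\int_0^My_g\,w_f\,dm\le\nrm{\nabla g}r^{r-1}\,\nrm{\nabla f}r\,,\qquad\int_0^MP_0[g]\,dm=\nrm{\nabla g}r^r\,.
\]
For $j\ge1$, the integral of $P_j[f]$ is $c_j\,\nrm f{q_j}^{q_j}/q_j$. We choose $t_0=\nrm{\nabla g}r/\nrm{\nabla f}r$ and $t_j=\nrm g{q_j}^{q_j}/\nrm f{q_j}^{q_j}$, and integrate \eqref{Tangent}. The result is
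\[
0\ge\nrm{\nabla g}r^r\,\log t_0+\sum_{j=1}^n\frac{c_j}{q_j}\,\nrm g{q_j}^{q_j}\,\log t_j\,,
\]
which is \eqref{MultiGN}.

In case of equality, \eqref{Tangent} is an equality on $(0,M)$, which requires $t_1\,P_1[f]=P_1[g]$. As $q_1\neq p$, we get $u_f=\mu\,u_g$ for a constant $\mu$. Then $V_f=\mu^{-p}\,V_g$ by \eqref{Constraint}, that is, $f(x)=\mu\,g(\mu^{p/d}\,x)$.

Now let $f\in\X\setminus\{0\}$ be any function for which equality holds. Then $f^*=\mu\,g(\tau\,\cdot)$ and $\nrm{\nabla f}r=\nrm{\nabla f^*}r$. By the theorem of Brothers and Ziemer \cite{BZ} (also see \cite{FV}), applied to the truncations $(|f|-s)_+$, equality in the P\'olya-Szeg\H o inequality with $1<r<\infty$ implies that $|f|$ is a translate of $f^*$, provided $\{\nabla f^*=0\}\cap\{0<f^*<\sup f^*\}$ has measure zero. This is the case here: since $y_g$ is non-decreasing, $g'$ vanishes in $[0,R)$ only where $g=g(0)$. On the connected open set where $|f|>0$, the Sobolev function $f/|f|$ takes only the values $\pm1$, hence is constant.

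Conversely, for $f=\mu\,g(\tau\,(\cdot-x_0))$ with $\mu\neq0$, the quotient of the two sides of \eqref{MultiGN} is a power of $\tau$. It is bounded by $1$ for all $\tau>0$, so it is equal to $1$.
\end{proof}

\begin{cor}\label{Cor:Kwong}
Let $\Phi(u)=u^q/q$, with $d=1$ or $q\le\kappa$. Any ground state is optimal for \eqref{GN}, and for a given $\lambda$ there is at most one ground state.
\end{cor}

\begin{proof}
Inequality \eqref{MultiGN} is invariant under dilations and $\theta_0+\theta_1=1$, so that $\theta_0=\theta$. Two ground states are therefore related by $g_2=\mu\,g_1(\tau\,\cdot)$. If they solve \eqref{EL} with the same $\lambda$, then $\mu^{r-1}\,\tau^r=\mu^{p-1}=\mu^{q-1}$, that is, $\mu=\tau=1$.
\end{proof}

For $r=q=2$, this is the uniqueness of the positive, radial decreasing solution of $-\Delta g+g=g^{p-1}$ in $\mathrm H^1(\R^d)$, proved in \cite{Kwong}.

\section{The duality gap beyond the threshold}\label{Sec:Gap}

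Here we prove Theorem~\ref{Thm:duality}~(ii). Let $d\ge2$, $\Phi(u)=u^q/q$ and $\kappa<q<p$. Let $g$ be a ground state of mass $M$ such that $\E[g]=\I(M)$, as given by Proposition~\ref{Prop:existence}. The function $\beta=(p-q)\,g^{q-\kappa}$ is now non-increasing. By Lemma~\ref{Lem:sign}, there is an $m_0\in(0,M)$ such that
\[
K_g(m_0)<0\,.
\]
Assume by contradiction that $\D[y_k,K_k]\to\I(M)$ along a sequence of $\A$.

\step{The function $g$ has to minimize $\T[\cdot,y_g]$ under compactly supported perturbations.}
For $h\in C_c^\infty(0,M)$ such that $V_g'+h'>0$, let
\[
V:=V_g+h\,,\quad u:=(V')^{-1/p}\,,\quad w:=-\,\sd\,V^\nu\,u^{\kappa-1}\,u'\,,
\]
and let $\T_h[y]$ be the integral in \eqref{Young} with $(u,w)$ instead of $(u_f,w_f)$. The function $u$ need not be monotone. However, \eqref{Calibration} relies only on \eqref{Constraint}, and $(u,V)=(u_g,V_g)$ near $0$ and $M$. Hence the boundary terms are those of $g$, and
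\[
\D[y_k,K_k]\le\T_h[y_k]\,.
\]
With $h=0$, this shows that $(y_k)$ is bounded in $\mathrm L^{r'}(0,M)$. Let $y\ge0$ be a weak limit of a subsequence. Each $\T_h$ is concave and continuous, hence weakly upper semicontinuous, so that $\T_h[y]\ge\I(M)=\E[g]$. For $h=0$, the equality case in \eqref{Young} gives $y=y_g$. Using \eqref{Calibration} again, now with $\Lag$ associated with $(y_g,K_g)$, we conclude that
\begin{equation}\label{Necessary}
\int_0^M\big(\Lag(m;u,V)-\Lag(m;u_g,V_g)\big)\,dm=\T_h[y_g]-\T_0[y_g]\ge0
\end{equation}
for any $h$ as above.

\step{A thin annulus of low density violates \eqref{Necessary}.}
This is the classical argument of Weierstrass. Let $\ell(v):=\Lag\big(m_0;v^{-1/p},V_g(m_0)\big)$ and $v_0:=V_g'(m_0)$. By Lemma~\ref{Lem:critical} and \eqref{Lagrangian},
\[
\ell'(v_0)=0\quad\mbox{and}\quad\lim_{v\to\infty}\frac{\ell(v)}v=\frac{K_g(m_0)}{V_g(m_0)}<0\,.
\]
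Choose $v_1>v_0$ such that $\ell(v_1)<\ell(v_0)$. Let $\chi$ be equal to $v_1-v_0$ on $(0,1)$, to $-(v_1-v_0)/L$ on $(1,1+L)$, and to $0$ elsewhere. For $L$ large enough,
\[
\int_\R\chi\,ds=0\,,\quad\inf\chi>-\,v_0\quad\mbox{and}\quad\int_\R\big(\ell(v_0+\chi)-\ell(v_0)\big)\,ds<0\,,
\]
because the last integral is $\ell(v_1)-\ell(v_0)+O(1/L)$. These three properties persist after a mollification at a small scale, so we may assume that $\chi\in C_c^\infty(\R)$. For small $\varepsilon>0$, we can take $h(m)=\int_0^m\chi\big((s-m_0)/\varepsilon\big)\,ds$ in \eqref{Necessary}. Since $h=O(\varepsilon)$ and $\Lag$ is continuous, the left-hand side of \eqref{Necessary} is equal to
\[
\varepsilon\int_\R\big(\ell(v_0+\chi)-\ell(v_0)\big)\,ds+o(\varepsilon)\,,
\]
which is negative for small $\varepsilon$. This contradiction completes the proof of Theorem~\ref{Thm:duality}.\qed

\section{Concluding remarks}\label{Sec:Conclusion}

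An explicit optimal function is not needed for a transport method to be sharp. What matters is the monotonicity of $\eta$. It makes the corrector non-negative, and then the Lagrangian \eqref{Lagrangian} is convex in logarithmic variables. The cases $d=1$ and $q=\kappa$ are those in which the corrector can be dispensed with.

The gap in the range $d\ge2$, $\kappa<q<p$ is not due to our choice of the term $K\log V$. Section~\ref{Sec:Gap} shows that it is already present in \eqref{Young}: once the gradient term has been linearized with the only function $y$ which is exact for $g$, the function $g$ is no longer a minimizer among radial functions. Our result does not exclude a dual problem of another kind in this range, for instance one based on the transport of a density other than $f^p$. We have not found such a problem. We also leave open the question of an analogue, for $d\ge2$, of the nonlinear flows of \cite{DELL}.

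\appendix
\section{Some identities for radial solutions}\label{Sec:AppendixA}

\begin{prop}
Let $g$ be a positive, non-increasing $C^1$ solution of \eqref{ODE} on $(0,R)$. With the notation of Section~\ref{Sec:Optimality} and $U=\rho^{d+1}\,g^\kappa\,\eta'$, we have
\begin{gather}
H'=-\,\frac{d-1}\rho\,|g'|^r\,,\qquad\big(\rho^{d-1}\,g\,N\big)'=\rho^{d-1}\,\big(g\,\psi(g)-|g'|^r\big)\,,\label{A1}\\
\rho\,g^\kappa\,\eta'=g\,\psi(g)+(\kappa-1)\,|g'|^r-d\,\frac{g\,N}\rho\,,\label{A0}\\
U=\rho^d\,\Big(p\,H+\sum_{j=1}^nc_j\,\frac{p-q_j}{q_j}\,g^{q_j}\Big)-d\,\rho^{d-1}\,g\,N\,,\label{A2}\\
U'=\rho^d\,g^{\kappa-1}\,|g'|\,(\sigma\,\eta-\beta)\,,\label{A3}\\
J'=-\,\alpha\,g^\kappa\,\eta'\,.\label{A4}
\end{gather}
\end{prop}

\begin{proof}
Identities \eqref{A1} and \eqref{A0} follow from $N'=\psi(g)-(d-1)\,N/\rho$ and $|g'|^r=N^{r'}=-\,g'\,N$. Since
\[
g\,\psi(g)+(\kappa-1)\,|g'|^r=p\,H+\sum_{j=1}^nc_j\,\frac{p-q_j}{q_j}\,g^{q_j}\,,
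\]
\eqref{A2} is a reformulation of \eqref{A0}. In particular $U$ is of class $C^1$. We differentiate \eqref{A2} and use \eqref{A1}. The terms in $g\,\psi(g)$ cancel and we are left with
\[
U'=\big(d\,\kappa-p\,(d-1)\big)\,\rho^{d-1}\,|g'|^r-\rho^d\,|g'|\,\sum_{j=1}^nc_j\,(p-q_j)\,g^{q_j-1}\,.
\]
This is \eqref{A3}, because $d\,\kappa-p\,(d-1)=\sigma$. Finally, \eqref{A1} and $d-1=\alpha\,\kappa$ give
\[
J'=-\,\frac{\alpha\,\kappa}\rho\,|g'|^r-\frac\alpha\rho\,\Big(g\,\psi(g)-|g'|^r-d\,\frac{g\,N}\rho\Big)\,,
\]
and \eqref{A4} follows from \eqref{A0}.
\end{proof}

\section{Existence and regularity of minimizers}\label{Sec:AppendixB}

The following result is standard. We give the proof because exponents smaller than $1$ are allowed.

\begin{prop}\label{Prop:existence}
Assume \eqref{Phi}. For any $M>0$, the infimum $\I(M)$ is achieved by a ground state.
\end{prop}

\begin{proof}
We first construct a minimizer, and then check that it is of class $C^1$.

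\step{Existence.}
Take a minimizing sequence of non-negative, radial, non-increasing functions. It is bounded in $\mathrm L^{q_1}\cap\mathrm L^{\bar p}$ for some $\bar p\in(\max\{1,p\},r^*)$, hence dominated by $C\min\{|x|^{-d/\bar p},|x|^{-d/q_1}\}$. This function is locally integrable and its $p$-th power is integrable. By Helly's theorem, a subsequence converges almost everywhere to some $g$. The constraint passes to the limit by dominated convergence, and $g$ is a minimizer by lower semicontinuity.

Let $\{g>0\}=B_R$. Consider the variations $(g+s\,\varphi)(x/\tau)$, with $\varphi\in C_c^\infty(B_R)$ radial and $(s,\tau)$ close to $(0,1)$. Since $g$ is bounded away from $0$ on the support of $\varphi$, the energy and the constraint are of class $C^1$ in $(s,\tau)$. The Lagrange multiplier rule provides a $\lambda\in\R$ such that
\begin{equation}\label{Weak}
\rho^{d-1}\,N(\rho)=\int_0^\rho\psi(g)\,s^{d-1}\,ds\quad\mbox{on }(0,R)\,,\qquad\int_0^R\Big(d\,\Psi(g)-\frac{d-r}r\,|g'|^r\Big)\,\rho^{d-1}\,d\rho=0\,.
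\end{equation}
In particular $g$ is a $C^1$ solution of \eqref{ODE} on $(0,R)$.

\step{Regularity at the origin.}
We have $\psi(g)\le|\lambda|\,g^{p-1}$. If $p\le1$, this is bounded near $0$, so that $N=O(\rho)$. Let $p>1$ and assume that $g\le C\,\rho^{-a}$ near $0$ for some $a\in(0,d/p]$, which is true for $a=d/p$. By \eqref{Weak}, $|g'|\le C\,\rho^{-b-1}$ with
\[
b=\frac{a\,(p-1)-r}{r-1}\,,\qquad a-b=\frac{r-a\,(p-r)}{r-1}\ge r'\,\min\Big\{1,\frac\sigma p\Big\}>0\,.
\]
If $b<0$, then $g$ is bounded. Otherwise we can replace $a$ by $b$, or by an arbitrarily small positive number if $b=0$. After finitely many steps we find that $g$ is bounded, and again $N=O(\rho)$. Hence $g\in C^1(B_R)$.

\step{Regularity at the boundary of the support.}
Let $R<\infty$. By \eqref{A1}, the last integrand in \eqref{Weak} is $(\rho^d\,H)'$, so that $H(R_-)=0$. As $\Psi(0)=0$, this means that $g'(R_-)=0$, and $g\in C^1(\R^d)$.
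\end{proof}

\end{document}
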